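\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\xibar}{{\overline{\xi}}}
\newcommand{\cc}{{\mathbf c}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}
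\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[Existence and visibility]{Elements of given order in Tate-Shafarevich groups: existence and visibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every prime $p$ there is an elliptic curve, over a number field of degree $O(\sqrt p\log p)$, whose Tate-Shafarevich group contains an element of order $p$. Earlier constructions need fields of degree at least a constant times $p$. We also consider Mazur's question of visibility in abelian surfaces. Assuming Schinzel's hypothesis, we answer it positively for elements of order $n=4$ and $n=5$, for all elliptic curves over $\Q$ with surjective mod $n$ Galois representation.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$. An element of order $n\ge3$ in the Tate-Shafarevich group $\Sha(E/K)$ is represented by a genus one normal curve of degree $n$ that violates the Hasse principle. We study over which fields such curves exist, and whether they lie on abelian surfaces.

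It is expected that every order occurs already over $\Q$. For $p=2,3,5,7,13$ the $p$-torsion in $\Sha(E/\Q)$ is known to be unbounded, but it is not known that infinitely many primes occur at all; see \cite{BC} for the history. For general $p$ one therefore lets the field vary, and tries to keep its degree small. Kloosterman \cite{Kl} obtained unbounded $p$-torsion in a degree depending only on $p$. Matsuno \cite{Mat} reduced the degree to $p$, and Clark and Sharif \cite{CS} obtained elements of order $n$ in degree $n$. Methods using a $p$-isogeny, such as \cite{BKLS}, need a point on $X_0(p)$. If $X_0(p)$ has infinitely many points of a given degree, then that degree is again at least a constant times $p$, by \cite{Ab} and \cite{Fr}. Our first theorem replaces these linear bounds by a square root.

\begin{Theorem}\label{thm:A}
Let $p\ge5$ be a prime and let $r\ge1$. There is a number field $K$ with
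\[ [K:\Q]\le 2(r+1)\sqrt p\,(\log p+4) \]
and there are infinitely many elliptic curves $E/K$ of rank $0$ with $(\Z/p\Z)^r\subset\Sha(E/K)$.
\end{Theorem}

A similar bound holds for almost all composite orders; see Corollary~\ref{cor:n}. Unlike the bound in \cite{Mat}, ours grows with $r$. We do not settle the problem over $\Q$, and Proposition~\ref{prop:limit} shows that our construction cannot improve on the exponent $1/2$.

\begin{Definition}[\cite{CM}]
Let $B/K$ be an abelian variety containing $E$. An element of $\Sha(E/K)$ is {\em visible} in $B$ if it maps to zero in $H^1(K,B)$.
\end{Definition}

Mazur asked when $B$ may be taken to be a surface. This is always possible for elements of order $2$ or $3$, by \cite{Kle} and \cite{Maz}. Fisher \cite{Finv} found elements of orders $6$ and $7$ for which it is not. For order $5$, the covariants in \cite{Fhess} and \cite{F5} give equations for visible elements, but do not decide whether all elements arise in this way. For order $4$, Bruin and Fisher \cite{BF} found elements that are not visible in any principally polarised surface. (A positive answer for order $4$ is claimed in the preprint \cite{Four}, but we know of no published proof.)

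Our result in these two cases is conditional. {\em Schinzel's hypothesis} states that if $g_1,\ldots,g_k\in\Z[s]$ are irreducible, with positive leading coefficients, and no prime divides all values of their product, then the $g_i(s)$ are simultaneously prime for infinitely many positive integers $s$.

\begin{Theorem}\label{thm:B}
Assume Schinzel's hypothesis. Let $E/\Q$ be an elliptic curve, and let $G\subset\GL_2(\Z/n\Z)$ be the image of Galois acting on $E[n]$. Suppose that either $n=4$ and $G=\GL_2(\Z/4\Z)$, or $n=5$ and $-I\in G$. Then every element of order $n$ in $\Sha(E/\Q)$ is visible in an abelian surface.
\end{Theorem}

The last step of the proof uses a converse theorem from the recent preprint \cite{OAI}, stated below as Theorem~\ref{thm:conv}. One may instead assume that Tate-Shafarevich groups of elliptic curves over $\Q$ are finite. Theorem~\ref{thm:A} uses neither this nor Schinzel's hypothesis.

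In Sections~\ref{sec:ratio} and~\ref{sec:cm} we prove Theorem~\ref{thm:A}. The strategy of making the Selmer group of an isogeny large in a family of quadratic twists, while keeping the rank small, is taken from \cite{BKLS} and \cite{SW}. We apply it to curves with complex multiplication by a field in which $p$ ramifies, as studied by Gross \cite{Gr}. The point is that the isogeny is then a twist of its own dual, and this forces a gain at the real places. In Sections~\ref{sec:fam}, \ref{sec:red} and~\ref{sec:vis} we prove Theorem~\ref{thm:B} by adapting Swinnerton-Dyer's method \cite{CSS} to families of $n$-congruent elliptic curves. The use of a converse theorem to remove the finiteness hypothesis from that method appears in \cite{CTS}.

\section{Selmer ratios}\label{sec:ratio}

Let $\phi:E\to E'$ be an isogeny of elliptic curves over a number field $K$. Its Selmer group fits in an exact sequence
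\begin{equation}\label{kummer}
0\to E'(K)/\phi E(K)\to S^{(\phi)}(E/K)\to\Sha(E/K)[\phi]\to0.
\end{equation}
For each place $v$ of $K$ we put
\[ c_v(\phi)=\frac{\#\big(E'(K_v)/\phi E(K_v)\big)}{\#E(K_v)[\phi]}. \]
These ratios are multiplicative under composition, and involve only primes dividing $\deg\phi$. We normalise absolute values so that the product formula holds.

\begin{Lemma}\label{lem:ratio}
\begin{enumerate}
\item If $\phi$ is an endomorphism of $E$, multiplying the invariant differential by $a\in K$, then $c_v(\phi)=|a|_v^{-1}$.
\item If $p\ge5$ is prime, $v\nmid p\infty$, and $E$ has potentially good reduction at $v$, then $\ord_pc_v(\phi)=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Locally $\phi$ multiplies Haar measure on the compact group $E(K_v)$ by $|a|_v$.

(ii) By \cite[Lemma 3.8]{Sch}, $c_v(\phi)$ is a power of the residue characteristic times the ratio of the Tamagawa numbers of $E'$ and $E$. These Tamagawa numbers are at most $4$.
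\end{proof}

\begin{Lemma}\label{lem:cassels}
Let $p$ be a prime exactly dividing $\deg\phi$. If $E$ has rank $0$ and $E(K)[p]=E'(K)[p]=0$, then
\[ \dim_{\F_p}\Sha(E/K)[p]\ge\sum_v\ord_pc_v(\phi). \]
\end{Lemma}
\begin{proof}
Cassels' formula \cite{Ca8} states that
\[ \frac{\#S^{(\phi)}(E/K)}{\#S^{(\widehat\phi)}(E'/K)}=\frac{\#E(K)[\phi]}{\#E'(K)[\widehat\phi]}\prod_vc_v(\phi). \]
The $p$-primary part of $S^{(\phi)}(E/K)$ is killed by $p$, so its dimension is at least the stated sum. Since $E'(K)$ is finite of order prime to $p$, it injects into $\Sha(E/K)$ by~\eqref{kummer}.
\end{proof}

We write $E_d$ for the quadratic twist of $E$ by $d\in K^\times$. To control the rank we use a result of Mazur and Rubin.

\begin{Proposition}\label{prop:MR}
Suppose that $\Gal(K(E[2])/K)\cong S_3$, and that $E$ has negative discriminant at a real place $v_0$. Let $\Sigma$ be a finite set of places. Then there are infinitely many $d\in K^\times/(K^\times)^2$, trivial at all places in $\Sigma\setminus\{v_0\}$, such that $E_d$ has rank $0$.
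\end{Proposition}
\begin{proof}
Under these hypotheses \cite[Proposition 5.1]{MR} gives a quadratic twist raising $\dim S^{(2)}(E/K)$ by one, and, if this dimension is positive, a twist lowering it by one. In each case the quadratic extension is split at $\Sigma\setminus\{v_0\}$ and ramified at exactly one prime, which lies outside $\Sigma$. The hypotheses are preserved by twisting. We raise once and then lower until the $2$-Selmer group is trivial, each time adding the ramified prime to $\Sigma$. The resulting $d$ is ramified at a prime outside the original $\Sigma$. Enlarging $\Sigma$ therefore gives infinitely many $d$.
\end{proof}

\section{Twists of curves with complex multiplication}\label{sec:cm}

We write $h(D)$ for the class number of the quadratic order of discriminant $D$. The facts we use about complex multiplication may be found in \cite{Cox}.

\begin{Theorem}\label{thm:cm}
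Let $D<-3$ be a square-free integer with $D\equiv5\pmod8$. Let $N$ be the product of the primes $p\ge5$ dividing $D$, and let $r\ge1$. There is an elliptic curve $E$, over a number field $K$ of degree $2(r+1)h(D)$, with infinitely many quadratic twists $E_d$ of rank $0$ such that $(\Z/N\Z)^r\subset\Sha(E_d/K)$.
\end{Theorem}

We begin by constructing $E$ and $K$. Let $\OO$ be the ring of integers of $\Q(\sqrt D)$. The $j$-invariant $j$ of $\C/\OO$ is a negative real number, and $K_0=\Q(j)\subset\R$ has degree $h(D)$. Let $E/K_0$ have $j$-invariant $j$. Since $j<1728$, its discriminant is negative under the given embedding.

The prime $2$ is inert in $\OO$. So the curves $2$-isogenous to $E$ have endomorphism ring of discriminant $4D$, and their $j$-invariants have degree $h(4D)=3h(D)$. It follows that $E(K_0)[2]=0$, and hence that $\Gal(K_0(E[2])/K_0)\cong S_3$.

Put $m=2(r+1)$. We choose a prime $q\equiv1\pmod{2m}$ unramified in $K_0(E[2])$, and let $K$ be the composite of $K_0$ with the degree $m$ subfield of $\Q(\zeta_q)$. This subfield is totally real and totally ramified at $q$. Therefore $[K:\Q]=mh(D)$, the group $\Gal(K(E[2])/K)$ is still $S_3$, and each real place of $K_0$ lies below exactly $m$ places of $K$, all real. We call the $m$ places above the given embedding $K_0\subset\R$ the {\em principal} places.

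The endomorphism $\sqrt D$ of $E_d$ is defined over $K(\sqrt D)$, and its conjugate over $K$ is $-\sqrt D$. It therefore descends to a $K$-isogeny
\[ \phi_d:E_d\to E_{dD} \]
of degree $|D|$. Identifying $E_{dD^2}$ with $E_d$, we have $\phi_{dD}\circ\phi_d=\pm D$. For $p\mid N$ we put $e_{p,v}(d)=\ord_pc_v(\phi_d)$. This depends only on the class of $d$ in $K_v^\times/(K_v^\times)^2$.

\begin{Lemma}\label{lem:local}
Let $p$ be a prime dividing $N$.
\begin{enumerate}
\item If $v\nmid p\infty$ then $e_{p,v}(d)=0$.
\item If $v\mid p$ then $e_{p,v}(d)+e_{p,v}(dD)=[K_v:\Q_p]$.
\item If $v$ is complex then $e_{p,v}(d)=-1$. If $v$ is real then $e_{p,v}(1)$ and $e_{p,v}(-1)$ are $0$ and $-1$ in some order.
\item If $v$ is principal then there is a sign $\epsilon$, independent of $p$, with $e_{p,v}(\epsilon)=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Since $j$ is integral, Lemma~\ref{lem:ratio}(ii) applies.

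(ii) By Lemma~\ref{lem:ratio}(i) we have
\begin{equation}\label{sym}
c_v(\phi_d)\,c_v(\phi_{dD})=|D|_v^{-1},
\end{equation}
and $p$ exactly divides $D$.

(iii) Since $\phi_d$ has odd degree it is surjective on $K_v$-points. So $c_v(\phi_d)$ is the reciprocal of $\#E_d(K_v)[\phi_d]$. This settles the complex case. The real case follows from~\eqref{sym}, since $D<0$.

(iv) One of the two real forms of $E$ at $v$ is $\C/\OO$ with the usual complex conjugation. The kernel of $\sqrt D$ is cyclic of odd order, generated by $1/\sqrt D$. Conjugation acts on it as $-1$, so it has no non-zero real points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cm}]
By weak approximation we may choose $d_0\in K^\times$ with the following local behaviour.
\begin{itemize}
\item At each $v\mid p$ with $p\mid N$, we have $e_{p,v}(d_0)\ge\frac12[K_v:\Q_p]$. By Lemma~\ref{lem:local}(ii), one of the classes $1$ and $D$ will do.
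\item At each principal place, $d_0$ has the sign in Lemma~\ref{lem:local}(iv).
\item For each remaining real place of $K_0$, the element $d_0$ is positive at half of the $m$ places above it, and negative at the other half.
\end{itemize}
Fix $p\mid N$. Since $E$ is defined over $K_0$, each set of $m$ places in the last condition contributes $-m/2$ to $\sum_ve_{p,v}(d_0)$. Each complex place contributes $-1$. So the non-principal infinite places together contribute $-\frac12([K:\Q]-m)$. The principal places contribute $0$. Therefore
\[ \sum_ve_{p,v}(d_0)\ge\tfrac12[K:\Q]-\tfrac12\big([K:\Q]-m\big)=r+1. \]

We now apply Proposition~\ref{prop:MR} to $E_{d_0}$, with $v_0$ a principal place and $\Sigma$ the set of places dividing $N\infty$. It gives infinitely many $d$ such that $E_d$ has rank $0$ and $d/d_0$ is a square at each place in $\Sigma\setminus\{v_0\}$. By Lemma~\ref{lem:local}, replacing $d_0$ by $d$ changes only the term at $v_0$, and by at most $1$. So $\sum_ve_{p,v}(d)\ge r$ for all $p\mid N$.

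If $E_d(K)[p]\ne0$ then the quadratic character attached to $d$ is a composition factor of $E[p]$. After discarding finitely many $d$ we may thus assume that $E_d(K)[N]=E_{dD}(K)[N]=0$. Lemma~\ref{lem:cassels} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose $u\in\{1,3,5,7\}$ with $pu\equiv3\pmod8$. Then $u\ne p$, and Theorem~\ref{thm:cm} applies to $D=-pu$. The class number formula, together with the bound $L(1,\chi_D)\le\log|D|+2$, gives
\[ h(D)\le\pi^{-1}\sqrt{7p}\,(\log 7p+2)\le\sqrt p\,(\log p+4). \qedhere \]
\end{proof}

\begin{Example}
The prime $5923$ is congruent to $3$ mod $8$, and $h(-5923)=7$. So there are elliptic curves over a field of degree $28$ whose Tate-Shafarevich group has an element of order $5923$.
\end{Example}

\begin{Corollary}\label{cor:n}
For all $n$ in a set of density one, there is an elliptic curve over a number field of degree $O(\sqrt n\,(\log n)^2)$ whose Tate-Shafarevich group has an element of order $n$.
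\end{Corollary}
\begin{proof}
Write $n=n_1n_2$, where $n_1$ is the product of the primes $p\ge5$ exactly dividing $n$. The sum of the reciprocals of the possible values of $n_2$ converges, so $n_2\le\log n$ on a set of density one. By the prime number theorem for progressions mod $8$, there is a prime $u=O(\log n)$ with $u\nmid n_1$ and $n_1u\equiv3\pmod8$. Theorem~\ref{thm:cm}, with $D=-n_1u$, gives an element of order $n_1$ over a field of degree $O(\sqrt{n_1}\,(\log n)^{3/2})$. It is shown in \cite{CS} that any elliptic curve over a number field acquires an element of order $n_2$ in its Tate-Shafarevich group over some extension of degree $n_2$. Restriction to this extension is injective on $n_1$-torsion.
\end{proof}

We finish by showing that no other choice of CM curve gives a smaller exponent.

\begin{Proposition}\label{prop:limit}
Let $\phi:E\to E'$ be a $K$-isogeny of prime degree $p$ between curves with complex multiplication over $\overline K$. If $\prod_vc_v(\phi)\ne1$ then $[K:\Q]\gg_\varepsilon p^{1/2-\varepsilon}$ for every $\varepsilon>0$.
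\end{Proposition}
\begin{proof}
If $p$ divides the discriminant of either endomorphism ring, this follows from Siegel's lower bound for class numbers. Otherwise the two rings are equal, and $\ker\phi=E[\mathfrak p]$ where $(p)=\mathfrak p\overline{\mathfrak p}$ splits. Since $E[\mathfrak p]$ is Galois stable, all endomorphisms of $E$ are defined over $K$. Choose $\alpha\in\mathfrak p$ with norm exactly divisible by $p$. Then $\alpha=\phi'\circ\phi$ with $\deg\phi'$ prime to $p$. Lemma~\ref{lem:ratio}(i) and the product formula give $\prod_vc_v(\alpha)=1$. Taking $p$-parts gives $\prod_vc_v(\phi)=1$.
\end{proof}

\section{Families of $n$-congruent elliptic curves}\label{sec:fam}

In the rest of the paper $E/\Q$, $n$ and $G$ are as in Theorem~\ref{thm:B}, and $p$ is the prime dividing $n$. We put $M=E[n]$ and $L=\Q(M)$, so that $G=\Gal(L/\Q)$. We write $G_k$ for the absolute Galois group of a field $k$.

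The fine moduli space $Y_E(n)$ classifies elliptic curves $F$ together with an isomorphism $F[n]\cong M$ respecting the Weil pairing. We recall its description from \cite{RS}, \cite{Si}, in the notation of \cite{Fhess}. Write $E$ as $y^2=x^3-27c_4x-54c_6$. The compactification $X_E(n)$ is $\PP^1$, and the universal curve is
\[ E_{\la,\mu}:\quad y^2=x^3-27\cc_4(\la,\mu)x-54\cc_6(\la,\mu), \]
where $\cc_4,\cc_6,\D$ are pairwise coprime binary forms satisfying
\[ \cc_4^3-\cc_6^2=(c_4^3-c_6^2)\D^n. \]
The form $\D$ has degree $6$ or $12$ according as $n=4$ or $5$. Its roots are simple, and are the cusps. The point $(1:0)$ corresponds to $E$ with the identity map on $M$, and $\D(1,0)=1$. We identify the cusps with the roots $\theta\in\Qbar$ of $\D(t,1)$.

For $F=E_{\la,\mu}$ we identify $F[n]$ with $M$. For $m\mid n$ we write $\delta_v(F,m)$ for the image of the Kummer map $F(\Q_v)\to H^1(\Q_v,M[m])$.

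\begin{Lemma}\label{lem:near}
If $(\la:\mu)$ is sufficiently close to $(1:0)$ in $\PP^1(\Q_v)$, then $\delta_v(F,m)=\delta_v(E,m)$.
\end{Lemma}
\begin{proof}
Multiplication by $m$ on the universal curve is an \'etale torsor under $M[m]$. The Kummer class of a $\Q_v$-point is the class of the fibre above it, and so is locally constant. By the implicit function theorem, each point of $E(\Q_v)$ deforms to all nearby curves $F$. Since $\delta_v(E,m)$ is finite, it is contained in $\delta_v(F,m)$ for all such $F$. Both groups have order $|m|_v^{-1}\#M[m](\Q_v)$, by Lemma~\ref{lem:ratio}(i).
\end{proof}

The fibre over a cusp $\theta$ has Kodaira type $I_n$. Let $\Lambda_\theta\subset M$ be the subgroup of those $n$-torsion sections that avoid the node of $E_{\theta,1}$. It injects into $\mathbb G_m$, and $M/\Lambda_\theta$ injects into the component group. So both are cyclic of order $n$. Clearly $\Lambda_{\sigma\theta}=\sigma\Lambda_\theta$ for $\sigma\in G_\Q$.

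\begin{Lemma}\label{lem:cusp}
Every cyclic subgroup of $M$ of order $n$ is of the form $\Lambda_\theta$. An element $\sigma\in G_\Q$ fixes $\theta$ if it acts on $M$ as $\pm1$, or if $n=4$ and $\sigma\Lambda_\theta=\Lambda_\theta$.
\end{Lemma}
\begin{proof}
Over $\Qbar$ the group $\SL(M)$ acts on $X_E(n)$ by changing the level structure, and $\Lambda_{g\theta}=g\Lambda_\theta$. This proves the first statement. If $n=4$ there are six cusps and six subgroups, so $\Lambda_\theta$ determines $\theta$. Finally let $L'\supset\Q(\zeta_n)$ be the subfield of $L$ fixed by $\pm I$. Over $L'$ some quadratic twist of $E$ has all its $n$-torsion rational, and so $X_E(n)\cong X(n)$. The cusps of $X(n)$ are defined over $\Q(\zeta_n)$.
\end{proof}

The non-zero $n$-torsion sections of $E_{t,1}$ have co-ordinates in $L[t]$, since the division polynomials have constant leading coefficient. We fix a finite set of primes $S$, containing those less than $12$, such that outside $S$
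\begin{itemize}
\item the cusps, the numbers $c_4,c_6$, and the coefficients of $\cc_4$, $\cc_6$ and these sections are integral;
\item the numbers $c_4^3-c_6^2$, $\cc_4(\theta,1)$ and $\theta-\theta'$, for distinct cusps $\theta,\theta'$, are units;
\item the points of $\Lambda_\theta$ on $E_{\theta,1}$ do not reduce to the node.
\end{itemize}
In particular $E$ has good reduction, and $M$ is unramified, outside $S$.

Let $\la,\mu$ be integers and let $\ell\notin S$ be a prime not dividing $\mu$. If $\ell\nmid\D(\la,\mu)$ then $F=E_{\la,\mu}$ has good reduction at $\ell$. So $\delta_\ell(F,m)=\delta_\ell(E,m)$, both being the unramified subgroup. The next lemma treats the bad primes that we need.

\begin{Lemma}\label{lem:bad}
Suppose that $\ell$ exactly divides $\D(\la,\mu)$. Let $w$ be a place of $\Qbar$ above $\ell$, with Frobenius element $\sigma$. Let $\theta$ be the cusp with $\la\equiv\theta\mu\pmod w$, and put $\Lambda=\Lambda_\theta$.
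\begin{enumerate}
\item An unramified class $x\in H^1(\Q_\ell,M[m])$ lies in $\delta_\ell(F,m)$ if and only if $x(\sigma)\in\Lambda+(\sigma-1)M$.
\item If $\sigma$ acts as $-1$ on $M/\Lambda$, then $\delta_\ell(F,p)=\delta_\ell(E,p)$.
\item If $\sigma$ acts trivially on $M/\Lambda$ and on $M[p]$, then
\[ \delta_\ell(F,p)=\Hom(G_{\Q_\ell},\Lambda[p]). \]
\end{enumerate}
\end{Lemma}
\begin{proof}
The curves $E_{\la/\mu,1}$ and $E_{\theta,1}$, with their torsion sections, have the same reduction mod $w$. By our choice of $S$, it follows that $F$ has type $I_n$ at $\ell$, and that $\Lambda$ consists of the $n$-torsion points with non-singular reduction. The geometric component group $\Phi$ is therefore $M/\Lambda$.

(i) The unramified part of $H^1(\Q_\ell,F)$ is isomorphic to $H^1(\F_\ell,\Phi)=\Phi/(\sigma-1)\Phi$, by \cite[Proposition I.3.8]{Mi}.

(ii) We have $M[p]\subset2M\subset\Lambda+(\sigma-1)M$. So (i) gives $\delta_\ell(E,p)\subset\delta_\ell(F,p)$, and these groups have the same order.

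(iii) Since $\sigma$ acts trivially on $\Phi$ and $n>2$, the reduction is split. Tate's uniformisation is surjective on $\Q_\ell$-points and identifies $\mu_n$ with $\Lambda$. So $\delta_\ell(F,p)$ is the image of $H^1(\Q_\ell,\Lambda[p])$.
\end{proof}

\section{Reducing the Selmer group}\label{sec:red}

We fix an element $\xi\in S^{(n)}(E/\Q)$ of order $n$, and use the same letter for a cocycle representing it. The cocycle $(n/p)\xi$ represents a non-zero class $\xibar\in S^{(p)}(E/\Q)$. Our aim is to use primes of the kind in Lemma~\ref{lem:bad}(iii) to remove everything from the $p$-Selmer group except the multiples of $\xibar$.

\begin{Definition}
Let $\sigma\in G_\Q$, and let $\Lambda\subset M$ be cyclic of order $n$. The pair $(\sigma,\Lambda)$ is {\em admissible} if $\sigma$ acts trivially on $M[p]$, and $\Lambda$ contains both $(\sigma-1)M$ and $\xi(\sigma)$.
\end{Definition}

\begin{Lemma}\label{lem:sep}
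\begin{enumerate}
\item If $x\in H^1(\Q,M[p])$ is not a multiple of $\xibar$, then there is an admissible pair $(\sigma,\Lambda)$ with $x(\sigma)\notin\Lambda$.
\item There exists $\tau\in G_\Q$ acting as $-1$ on $M$, with $\xi(\tau)\in2M$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Since $-I$ is central in $G$, the group $H^1(G,M)$ is killed by $2$. The restrictions of $\xi$ and $x$ to $G_L$ are $G$-equivariant homomorphisms. If some $\sigma\in G_L$ has $\xi(\sigma)=0$ and $x(\sigma)\ne0$, then (i) holds for any $\Lambda$ not containing $x(\sigma)$. So in proving (i) we may assume that $x=A\circ\xi$ on $G_L$, for some $G$-homomorphism $A:\xi(G_L)\to M[p]$.

Suppose that $n=5$. Then $H^1(G,M)=0$, so $A$ is not multiplication by a scalar. Hence some $\xi(\sigma)\ne0$, with $\sigma\in G_L$, is not an eigenvector of $A$. Taking $\Lambda=\langle\xi(\sigma)\rangle$ proves (i). Statement (ii) is clear, since $2M=M$.

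Suppose that $n=4$. We first describe $H^1(G,M[2])$. The kernel of $G\to\GL_2(\F_2)$ consists of the matrices $I+2X$ with $X\in\operatorname{Mat}_2(\F_2)$. Since $H^1(\GL_2(\F_2),\F_2^2)=0$, restriction gives an injection
\[ H^1(G,M[2])\hookrightarrow\Hom_{\GL_2(\F_2)}(\operatorname{Mat}_2(\F_2),\F_2^2). \]
We have $\operatorname{Mat}_2(\F_2)=\F_4\oplus V$, where $\F_4$ is spanned by the matrices of order $3$, and $V$ consists of zero and the three involutions. Elements of order $3$ centralise $\F_4$ and have no fixed vector in $\F_2^2\setminus\{0\}$. So the only non-zero equivariant map kills $\F_4$ and sends each involution to its non-zero fixed vector. Thus $H^1(G,M[2])$ has at most one non-zero element $\eta$. Let $e_1,e_2$ be the standard basis of $M$. From $I\in\F_4$ and
\[ \left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)+\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right) \]
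we see that such an element satisfies
\begin{equation}\label{eta}
\eta(-I)=0,\qquad\eta\left(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right)=2e_1+2e_2.
\end{equation}

Now regard $x$ as taking values in $M$. The classes $\xi$ and $\xi-x$ have order $4$, so neither vanishes on $G_L$. In particular $\xi(G_L)$ is $M[2]$ or $M$. In the first case $A$ is $0$ or $1$, and so must be $0$. Then $x$ and $\xibar$ both vanish on $G_L$, giving the contradiction $x=\eta=\xibar$. So $\xi(G_L)=M$, and $A$ is $0$ or $2$. It follows that $x$ is $\eta$ or $\eta+\xibar$. Choose $\sigma$ acting as $\left(\begin{smallmatrix}-1&0\\0&1\end{smallmatrix}\right)$, and multiply it by an element of $G_L$ so that $\xi(\sigma)=0$. By~\eqref{eta}, statement (i) holds with $\Lambda=\langle e_1\rangle$.

For (ii), take any $\tau$ acting as $-1$. If $\xi(G_L)=M$ we adjust it in the same way so that $\xi(\tau)=0$. Otherwise $\xibar=\eta$, and then $2\xi(\tau)=0$ by~\eqref{eta}.
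\end{proof}

We consider finite sets $T$ of primes outside $S$, where each $\ell\in T$ comes with a place $w_\ell$ of $\Qbar$ above it, a Frobenius element $\sigma_\ell$ at $w_\ell$, and a subgroup $\Lambda_\ell$ such that $(\sigma_\ell,\Lambda_\ell)$ is admissible. Put $W_\ell=\Hom(G_{\Q_\ell},\Lambda_\ell[p])$. Let $\mathcal S_T\subset H^1(\Q,M[p])$ be the group of classes lying in $W_\ell$ for all $\ell\in T$, and in $\delta_v(E,p)$ for all other places $v$. It contains $\xibar$, since $\xibar$ is unramified at $\ell\in T$ and $\xibar(\sigma_\ell)\in\Lambda_\ell[p]$.

\begin{Proposition}\label{prop:T}
There is such a set $T$ with $\mathcal S_T=\langle\xibar\rangle$.
\end{Proposition}
\begin{proof}
The group $\mathcal S_\emptyset=S^{(p)}(E/\Q)$ is finite. So it suffices to show that if $x\in\mathcal S_T\setminus\langle\xibar\rangle$, then we can add a prime to $T$ and obtain a proper subgroup of $\mathcal S_T$.

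Take $(\sigma,\Lambda)$ as in Lemma~\ref{lem:sep}(i). By the Chebotarev density theorem there is a prime $\ell\notin S\cup T$, and a place $w_\ell$, such that $\sigma_\ell$ agrees with $\sigma$ on the finite Galois extension cut out by $M$, $\xi$ and $x$. Put $\Lambda_\ell=\Lambda$. The space $H^1(\Q_\ell,M[p])=\Hom(G_{\Q_\ell},M[p])$ has dimension $4$. The subspaces $W_\ell$ and $U=\delta_\ell(E,p)$ are each their own orthogonal complement for the local Tate pairing, and they meet in a line. The localisation $x_\ell$ lies in $U$ but not in $W_\ell$. Hence
\[ W_\ell\cap x_\ell^\perp=W_\ell\cap U. \]
Let $y\in\mathcal S_{T\cup\{\ell\}}$. At every place other than $\ell$, the classes $x$ and $y$ lie in the same isotropic subspace. By global reciprocity they are also orthogonal at $\ell$. So $y_\ell\in U$, and $y\in\mathcal S_T$. Since $x\notin\mathcal S_{T\cup\{\ell\}}$, we are done.
\end{proof}

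\section{Visibility in abelian surfaces}\label{sec:vis}

It remains to realise $\mathcal S_T$ as the Selmer group of a curve in our family. Such a curve will have bad primes that we cannot choose. We use reciprocity to force the reduction at these primes to be non-split, so that Lemma~\ref{lem:bad}(ii) applies.

\begin{Proposition}\label{prop:F}
Assume Schinzel's hypothesis. Then there is a curve $F=E_{\la,\mu}$ with $\xi\in S^{(n)}(F/\Q)$ and $S^{(p)}(F/\Q)=\langle\xibar\rangle$.
\end{Proposition}
\begin{proof}
Let $\D_1,\ldots,\D_k$ be the irreducible factors of $\D$ over $\Q$, scaled so that $\D_i(1,0)=1$. Fix a root $\theta_i$ of each $\D_i(t,1)$. Let $T$ be as in Proposition~\ref{prop:T}. By Lemma~\ref{lem:cusp}, for each $\ell\in T$ there is a cusp $\theta(\ell)$ with $\Lambda_{\theta(\ell)}=\Lambda_\ell$, and it is fixed by $\sigma_\ell$. Replacing the data at $\ell$ by a Galois conjugate changes neither admissibility nor $\mathcal S_T$. So we may assume that $\theta(\ell)$ is one of the $\theta_i$.

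Let $\tau$ be as in Lemma~\ref{lem:sep}(ii). We choose distinct primes $\ell_1,\ldots,\ell_k$ outside $S\cup T$, with places $w_{\ell_i}$ whose Frobenius elements agree with $\tau$ on the field cut out by $M$ and $\xi$. Put $\theta(\ell_i)=\theta_i$ and $T'=T\cup\{\ell_1,\ldots,\ell_k\}$. For every $\ell\in T'$ the Frobenius element fixes $\theta(\ell)$, which we may therefore view in $\Z_\ell$ using $w_\ell$.

Let $\mu$ be a large power of the product of the primes in $S$, so that in particular each $\theta_i\mu$ is an algebraic integer divisible by all these primes. Choose $\la_0\in\Z$ with
\[ \la_0\equiv1\pmod\mu,\qquad\la_0\equiv\theta(\ell)\mu+\ell\pmod{\ell^2}\quad\text{for all }\ell\in T'. \]
Put $R=\mu\prod_{\ell\in T'}\ell^2$, and let $a_i$ be the product of those $\ell\in T'$ with $\theta(\ell)=\theta_i$. Then
\[ g_i(s)=\D_i(\la_0+Rs,\mu)/a_i \]
is an irreducible polynomial in $\Z[s]$, with positive leading coefficient, whose values are prime to $R$. A prime not dividing $R$ exceeds $12$ and does not divide the leading coefficient of $\prod g_i$, so it cannot divide all values of this product. By Schinzel's hypothesis there are arbitrarily large $\la=\la_0+Rs$ such that $\D_i(\la,\mu)=a_iq_i$, with $q_i$ prime, for every $i$. The $q_i$ are distinct, since the cusps remain distinct modulo primes outside $S$. Put $F=E_{\la,\mu}$.

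The action on $M/\Lambda_{\theta_i}$ defines a character $\chi_i:G_{\Q(\theta_i)}\to(\Z/n\Z)^\times$. The group $M/(\Lambda_{\theta_i}+2M)$ has order at most $2$, so $\xi$ induces a homomorphism
\[ \epsilon_i:G_{\Q(\theta_i)}\to M/(\Lambda_{\theta_i}+2M). \]
Both $\chi_i$ and $\epsilon_i$ are unramified outside $S$. If $\mu$, and then $\la$, are large enough, then $\la-\theta_i\mu$ is totally positive and congruent to $1$ modulo their conductors. By Artin reciprocity, both characters are then trivial on the ideal $(\la-\theta_i\mu)$.

This ideal has square-free norm $a_iq_i$. It is therefore the product of the primes below $w_\ell$ for $\ell\mid a_i$, and a prime $\mathfrak q_i$ of norm $q_i$. The pair $(\chi_i,\epsilon_i)$ takes the value $(1,0)$ at the factors with $\ell\in T$, by admissibility. It takes the value $(-1,0)$ at the factor above $\ell_i$, by the choice of $\tau$. Hence
\begin{equation}\label{recip}
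\chi_i(\mathfrak q_i)=-1,\qquad\epsilon_i(\mathfrak q_i)=0.
\end{equation}

We can now list the local conditions for $F$.
\begin{itemize}
\item At $v\in S\cup\{\infty\}$ they agree with those for $E$, by Lemma~\ref{lem:near}, again provided that $\mu$ and then $\la$ are large enough.
\item At $\ell\in T$ we have $\delta_\ell(F,p)=W_\ell$ and $\xi\in\delta_\ell(F,n)$, by parts (iii) and (i) of Lemma~\ref{lem:bad}.
\item At $\ell=\ell_i$ or $q_i$ we have $\delta_\ell(F,p)=\delta_\ell(E,p)$ and $\xi\in\delta_\ell(F,n)$, by parts (ii) and (i) of Lemma~\ref{lem:bad}. For $q_i$ this uses~\eqref{recip}.
\item At all other primes the conditions for both curves are the unramified ones.
\end{itemize}
So $\xi\in S^{(n)}(F/\Q)$ and $S^{(p)}(F/\Q)=\mathcal S_T=\langle\xibar\rangle$.
\end{proof}

To pass from the Selmer group to a rational point we need the following converse theorem.

\begin{Theorem}[\cite{OAI}]\label{thm:conv}
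Let $F/\Q$ be an elliptic curve and $p$ a prime. If the $p^\infty$-Selmer group of $F$ has corank $0$ or $1$, then $\Sha(F/\Q)$ is finite.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We lift the given element of $\Sha(E/\Q)$ to $\xi\in S^{(n)}(E/\Q)$, and take $F$ as in Proposition~\ref{prop:F}. Since $S^{(p)}(F/\Q)$ has dimension $1$, Theorem~\ref{thm:conv} shows that $\Sha(F/\Q)$ is finite. Cassels' alternating pairing \cite{Ca4} then shows that $\Sha(F/\Q)[p]$ has even dimension, and so is trivial. By~\eqref{kummer}, $\xi$ is the Kummer image of a point $P\in F(\Q)$.

Let $B$ be the quotient of $E\times F$ by the graph of $E[n]\cong F[n]$. The map $(x,y)\mapsto ny$ gives an exact sequence
\[ 0\to E\to B\to F\to0. \]
Its connecting map sends $P$ to the image of $-\xi$ in $H^1(\Q,E)$. This image is therefore zero in $H^1(\Q,B)$, as required.
\end{proof}

\begin{Remark}
If $n=5$ we may multiply the isomorphism $E[5]\cong F[5]$ by $2$. This reverses the Weil pairing and leaves the visible subgroup unchanged. So in this case $B$ may be taken to be principally polarised.
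\end{Remark}

\end{document}
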